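\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\HH{\mathcal{H}}\def\NN{\mathcal{N}}\def\EE{\mathcal{E}}
\def\RR{\mathcal{R}}\def\TT{\mathcal{T}}\def\DD{\mathcal{D}}
\def\ba{{\boldsymbol\alpha}}\def\bs{{\mathbf s}}
\def\cum{\operatorname{cum}}\def\Cov{\operatorname{Cov}}
\def\la{\langle}\def\ra{\rangle}\def\ls{\lesssim}

\begin{document}

\title[Charged anharmonic oscillators in a magnetic field]{Finite and marginally divergent thermal conductivity for charged anharmonic oscillators with noise in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a one-dimensional chain of uniformly charged oscillators in a magnetic field, with random exchanges of velocities between neighbors. For harmonic springs, Saito and Sasada showed that the Green--Kubo integral grows as $t^{1/4}$. We show that anharmonicity destroys this exponent. For every non-quadratic potential in a class containing the Fermi--Pasta--Ulam (FPU) potential, the Green--Kubo integral is bounded at almost every temperature and tension. For the FPU chain at zero tension, it diverges faster than every power of $\log t$ and more slowly than every power of $t$. No parameter is assumed to be small, and the noise acts only on the velocities. The main tool is an expansion of the time-integrated current in polynomials of the conserved quantities, valid to every order.
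\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and summary}
A one-dimensional chain which conserves energy and momentum is expected to have infinite thermal conductivity. Nonlinear fluctuating hydrodynamics attributes the divergence to the sound modes, and predicts that the Green--Kubo integral up to time $t$ grows as $t^{1/3}$ or $t^{1/2}$ \cite{Sp}. The exponent $1/2$ was proved in \cite{BBO} for the harmonic chain with a conservative noise. Results at fixed anharmonicity are much harder to obtain. They include the upper bounds of \cite{BBO} and the superdiffusive bounds for exponential interactions of \cite{BG}.

A magnetic field takes the chain outside this classification, because the sound speed of a uniformly charged chain is zero. Tamaki, Sasada and Saito \cite{TSS} and Saito and Sasada \cite{SS} found that the Green--Kubo integral of the harmonic chain with velocity exchange then grows as $t^{1/4}$. The associated $5/6$-fractional diffusion was derived in \cite{SSS}, and the crossover at weak field was studied in \cite{C}. All these works rely on the linearity of the forces, and leave open whether the exponent $1/4$ describes a universality class of nonlinear chains.

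The available evidence points in different directions. As recalled in \cite{TSS}, a mode-coupling argument \cite{LNG} suggests normal conduction for nonlinear chains without sound, and this is what happens in the harmonic non-acoustic chain of \cite{KO}. On the other hand, a logarithmic divergence was recently reported in simulations of a nonlinear non-acoustic beam \cite{Beam}.

In this paper, we answer the question for the model of \cite{SS}, changing only the spring potential. The answer depends on the thermal expansion of the chain.
\begin{itemize}
\item If the thermal expansion is nonzero, the Green--Kubo integral is bounded. Unless the potential is quadratic, this holds at almost every temperature and tension.
\item If the thermal expansion vanishes by symmetry, and the elastic modulus has a nonzero temperature derivative, the Green--Kubo integral diverges. Its growth lies strictly between all powers of $\log t$ and all powers of $t$.
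\end{itemize}

Here is a heuristic explanation. A long wave of wave number $k$ has velocity of order $k$. If it is damped at rate $R(k)$, the Green--Kubo integral is roughly $\int k^2(t^{-1}+R(k))^{-1}dk$. The noise alone gives $R(k)\approx k^4$, and hence $t^{1/4}$. With thermal expansion, the wave carries a temperature modulation, and heat diffusion gives $R(k)\approx k^2$. This mechanism also appears in the hydrodynamics of dipole-conserving fluids \cite{GPS}. Without thermal expansion, the wave is only scattered by temperature fluctuations. This gives the marginal rate $|k|^3$ and one factor $\log t$. A larger conductivity makes the temperature fluctuations decay faster, which weakens the scattering and produces another logarithm, and so on.

The proof has two parts. First, we expand the time-integrated current in Wick polynomials of the conserved quantities, with an error controlled by the Green--Kubo integral itself. This is a Boltzmann--Gibbs principle of arbitrary order. The second-order principle was introduced in \cite{GJ}, and \cite{HO} proves it for a weakly anharmonic chain with noise on the momenta. To transfer the effect of the noise to the positions, we use commutators with the Hamiltonian dynamics, an idea which goes back to \cite{FFL}.

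Second, we analyze the linear hierarchy satisfied by the coefficients of the expansion. This part is in the spirit of the resolvent method of \cite{LQSY,Y}, and one step uses the velocity averaging argument of \cite{GLPS}.

\subsection{Model and main result}
The configuration is $(r_x,v_x)_{x\in\Z_N}$, where $r_x\in\R^2$ is the deformation of the spring between $x$ and $x+1$ and $v_x\in\R^2$ is a velocity. We assume throughout that the potential has the form $V=V_1+V_2$, where $V_1,V_2\in C^\infty(\R^2)$ have derivatives of at most polynomial growth, $V_1$ is uniformly convex and $V_2$ is bounded.

Fix $B\neq0$ and $\gamma>0$, and let $\sigma(y^1,y^2)=(-y^2,y^1)$. The generator is $L=A+\gamma S$, where
\begin{align*}
A&=\sum_x\Big\{(v_{x+1}-v_x)\cdot\partial_{r_x}+\big(\nabla V(r_x)-\nabla V(r_{x-1})-B\sigma v_x\big)\cdot\partial_{v_x}\Big\},\\
S&=\sum_x\sum_{i=1,2}(\Theta^i_x-1),
\end{align*}
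and $\Theta^i_x$ exchanges $v_x^i$ and $v^i_{x+1}$. For $V(r)=|r|^2/2$, this is the uniform charge model of \cite{SS}. The canonical measure with temperature $T>0$ and tension $\tau\in\R^2$,
\[
\mu\propto\prod_x\exp\Big(-\frac1T\Big(\frac{|v_x|^2}2+V(r_x)-\tau\cdot r_x\Big)\Big)dr_x\,dv_x,
\]
is stationary, with $A$ antisymmetric and $S$ symmetric. We write $E$ for its expectation. Let $\bar r(T,\tau)=E[r_0]$, and let $\chi$ be the covariance matrix of $r_0$. The \emph{thermal expansion} is the vector $\partial_T\bar r$.

The instantaneous heat current is
\[
j_x=-\tfrac12(\nabla V(r_x)-\tau)\cdot(v_x+v_{x+1}),\qquad J=\sum_xj_x .
\]
For the stationary process, define
\[
\kappa_N(t)=\frac1{2Nt}\mathbb E\Big[\Big(\int_0^tJ(s)ds\Big)^2\Big]=\frac1N\int_0^t\Big(1-\frac st\Big)\mathbb E[J(s)J(0)]\,ds .
\]
Let $\overline\kappa(t)$ and $\underline\kappa(t)$ be its upper and lower limits as $N\to\infty$. Our main results are the following.

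\begin{thm}\label{mr1}
\begin{itemize}
\item[(i)] For every $T$ and $\tau$, there is $C$ such that $\overline\kappa(t)\le Ct^{1/4}$ for $t\ge1$.
\item[(ii)] If $\partial_T\bar r(T,\tau)\ne0$, then $\sup_{t>0}\overline\kappa(t)<\infty$.
\item[(iii)] If $V$ is not a quadratic polynomial, the condition in \emph{(ii)} holds on an open set of $(T,\tau)$ whose complement has Lebesgue measure zero.
\end{itemize}
\end{thm}

If $V(\sigma r)=V(r)$ and $\tau=0$, then $\bar r=0$ and $\chi=\chi(T)$ is a scalar. The elastic modulus is $T/\chi(T)$.

\begin{thm}\label{mr2}
Suppose that $V(\sigma r)=V(r)$, $\tau=0$ and $\frac{d}{dT}\frac{T}{\chi(T)}\ne0$. Then for all $j\in\mathbb N$ and $\varepsilon>0$,
\[
\lim_{t\to\infty}\frac{\underline\kappa(t)}{(\log t)^j}=\infty,\qquad\lim_{t\to\infty}\frac{\overline\kappa(t)}{t^\varepsilon}=0 .
\]
\end{thm}

\begin{cor}\label{fpu}
Let $V(r)=|r|^2/2+\lambda|r|^4/4$. For every $\lambda>0$ and $T>0$, the conclusion of Theorem \ref{mr2} holds at $\tau=0$, while $\overline\kappa$ is bounded for all sufficiently small $\tau\neq0$.
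\end{cor}

\begin{rem}
The total energy current used in \cite{SS} differs from $\int_0^tJ\,ds$ by two terms. One is a martingale with variance $O(Nt)$. The other is $\int_0^t\tau\cdot\sum_xv_x\,ds$, whose variance is $O(N)$ because the total velocity rotates. The theorems therefore also hold for that definition.
\end{rem}

\begin{rem}
We do not prove that the limits in $N$ or $t$ exist, and our constants depend on $\gamma>0$. The exact rate in Theorem \ref{mr2} also remains open. The feedback described above suggests $f'(y)\approx f(y/2)$ for $f(\log t)=\kappa(t)$, which would give $\log\kappa(t)\sim(\log\log t)^2/(2\log2)$. This last statement is only heuristic.
\end{rem}

The paper is organized as follows. Section \ref{general} reduces the theorems to four propositions and sets up the hierarchy. Section \ref{expansion} treats chains with thermal expansion, and Section \ref{symmetric} treats symmetric chains. The Boltzmann--Gibbs principle is proved in Section \ref{bg}, independently of Sections \ref{expansion} and \ref{symmetric}. The appendices collect facts about the canonical measure.

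\section{General potentials under canonical measures}\label{general}

Subsection \ref{cons} introduces suitable densities for the conserved quantities. In Subsection \ref{current}, we state the key propositions and deduce the theorems. The hierarchy and its basic estimates are given in Subsection \ref{hier}.

Replacing $V$ by $V-\tau\cdot r$, we assume $\tau=0$ from now on. We always take $t\ge1$. The constants in $\ls$, $\asymp$ and $O(\cdot)$ do not depend on $t$ or on any frequency scale.

\subsection{Conserved quantities}\label{cons}
Let $F_x=\nabla V(r_x)$ and $\bar v_x=(v_x+v_{x+1})/2$. Integration by parts gives $E[F_0\,g(r_0)]=T\,E[\nabla g(r_0)]$. Set
\[
\theta=\chi^{-1}\Cov(r_0,V(r_0))=T^2\chi^{-1}\partial_T\bar r,\qquad b_x=B^{-1}F_x\cdot\sigma\bar v_x,
\]
and define
\begin{align*}
\rho_x&=r_x-B^{-1}\sigma(v_{x+1}-v_x),\\
h_x&=\tfrac12\big(|v_x|^2+V(r_x)+V(r_{x-1})\big)+b_{x-1}-b_x-\theta\cdot\rho_x .
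\end{align*}
For $y\in\R^2$, write $y^\pm=(y^1\pm iy^2)/\sqrt2$. A direct computation gives
\begin{equation}\label{motion}
A\rho_x=-B^{-1}\sigma\Delta F_x,\qquad Ah_x=\hat\jmath_{x-1}-\hat\jmath_x,\qquad Av^\pm_x=\mp iBv_x^\pm+F_x^\pm-F_{x-1}^\pm ,
\end{equation}
where $\Delta$ is the discrete Laplacian, $\hat\jmath_x=j_x+Ab_x-B^{-1}\theta\cdot\sigma(F_{x+1}-F_x)$, and
\begin{equation}\label{jhat}
j_x+Ab_x=\frac1{2B}F_x\cdot\sigma(F_{x+1}-F_{x-1})+\frac1B\big(\nabla^2V(r_x)(v_{x+1}-v_x)\big)\cdot\sigma\bar v_x .
\end{equation}

We denote the five densities $\rho^1,\rho^2,h,v^+,v^-$ by $\zeta^\alpha$. The types $\rho^1,\rho^2$ are called \emph{waves}. The \emph{heat} type $h$ and the types $v^\pm$ are called \emph{diffusive}. A sequence of types $\ba=(\alpha_1,\dots,\alpha_n)$, of length $|\ba|=n$, is \emph{neutral} if it contains $v^+$ and $v^-$ equally often.

By \eqref{jhat}, $\hat\jmath_0$ has mean zero for every temperature, tension and mean velocity. Differentiating in these parameters, we obtain the following identity for joint cumulants:
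\begin{equation}\label{nocurrent}
\sum_{x_1,\dots,x_n}\cum(\hat\jmath_0,\zeta^{\alpha_1}_{x_1},\dots,\zeta^{\alpha_n}_{x_n})=0 .
\end{equation}

\subsection{Instantaneous energy current correlation}\label{current}
We now let $\mu$ denote the product measure on $\Z$. Let $\HH$ be the Hilbert space obtained from local functions with the form $\la f,g\ra=\sum_x\Cov(f,g_x)$, where $g_x$ is the translate of $g$. Pairings and adjoints are extended bilinearly to complex functions.

Fix $t$, let $\kappa$ be any limit point of $(\kappa_N(t))_N$, and set
\[
\NN=1+\kappa,\qquad\NN_*=1+\sup_{s\le t}\overline\kappa(s).
\]
Both are finite, since $\kappa_N(s)\ls s$.

\begin{lem}\label{lem:u}
There are $u,z\in\HH$ with $\la u,j_0\ra=\kappa$, $\|u\|^2\le t\NN_*$ and $\|z\|^2\le2\NN/t$, such that
\begin{align}
|\la u,(1-\Theta^i_x)f\ra|^2&\ls\NN\,E|f|^2,\label{dirichlet}\\
\la u,Af\ra&=\gamma\la u,Sf\ra+\la j_0-z,f\ra\label{equation}
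\end{align}
for all local $f$ in the Sobolev space $W^{1,4}(\mu)$.
\end{lem}

\begin{proof}
On $\Z_N$, let $u_s=\int_0^se^{s'L}J\,ds'$ and $D(f)=-\gamma E[fSf]$. Since $\partial_su_s=J+Lu_s$,
\[
E[u_t^2]+2\int_0^tD(u_s)ds=2\int_0^tE[Ju_s]ds=2tN\kappa_N(t).
\]
Put $u^N=t^{-1}\int_0^tu_sds$ and $z^N=u_t/t$. Then $Lu^N=z^N-J$ and $E[Ju^N]=N\kappa_N(t)$. The identity above and convexity give
\[
D(u^N)\le N\kappa_N(t),\quad E[(z^N)^2]\le\frac{2N}t\kappa_N(t),\quad E[(u^N)^2]\le\frac{2N}t\int_0^ts\kappa_N(s)ds .
\]
Both functions are centered and translation invariant. Hence, for local $f$ and large $N$, we have $|E[u^Nf]|^2\le N^{-1}E[(u^N)^2]\|f\|_\HH^2$, and likewise for $z^N$. Translation invariance also gives $E|(1-\Theta_x^i)u^N|^2\le2\kappa_N(t)/\gamma$. Along a subsequence on which $\kappa_N(t)\to\kappa$, take limits of the functionals $E[u^N\,\cdot\,]$ and $E[z^N\,\cdot\,]$. The bound on $\|u\|$ follows from Fatou's lemma.
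\end{proof}

Let $\phi=(\phi^1,\dots,\phi^n)$ be smooth local functions whose derivatives grow at most polynomially. For a translation invariant kernel $G\in\ell^2(\Z^n/\Z)$, set
\[
I_\phi(G)=\sum_{x\in\Z^n/\Z}G(x)\,[\phi^1_{x_1}\cdots\phi^n_{x_n}]\in\HH ,
\]
where $[\,\cdots]$ is the Wick product (Appendix \ref{app:wick}). We have $\|I_\phi(G)\|\ls\|G\|$. When $\phi^i=\zeta^{\alpha_i}$, we write $I_\ba$.

The Fourier transform of such a kernel is a function on $\{k\in\T^n:\sum k_i=0\}$, where $\T=\R/2\pi\Z$. We represent frequencies in $[-\pi,\pi]$, write $|k|=\max|k_i|$, and use normalized Haar measures. Define the weight
\[
w_\ba(k)=\sum_{i:\,\alpha_i\text{ wave}}k_i^4+\sum_{i:\,\alpha_i\text{ diffusive}}k_i^2 .
\]

\begin{prop}[Boltzmann--Gibbs principle]\label{prop:bg}
Fix $n_*$. There are kernels $U_\ba$, $1\le|\ba|\le n_*$, symmetric under simultaneous permutations of types and positions, and zero unless $\ba$ is neutral, such that
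\begin{equation}\label{apriori}
\int w_\ba|\hat U_\ba|^2\ls\NN,\qquad\int|\hat U_\ba|^2\ls t\NN_* .
\end{equation}
Moreover, for $5n\le n_*$ and all $\phi$, $G$ as above,
\begin{equation}\label{bgp}
\Big|\Big\la u-\sum_{|\ba|\le5n}\frac1{|\ba|!}I_\ba(U_\ba),\ I_\phi(G)\Big\ra\Big|\le C_\phi\sqrt\NN\,\|G\| .
\end{equation}
\end{prop}

Each argument below involves finitely many orders, and $n_*$ is taken large enough for it, independently of $t$. Let $U_n$ be the tensor of the kernels of length $n$ which have only wave types. For $0<a\le1$, consider the property
\[
(\mathrm D_a)\qquad\int|k|^{3+a}|\hat U_n(k)|^2dk\ls\NN_*\quad\text{for each $n$, if $n_*$ is large in terms of $n$ and $a$.}
\]
It expresses that long waves are damped at least at rate $|k|^{3+a}$. By \eqref{apriori}, $(\mathrm D_1)$ always holds.

\begin{prop}\label{prop:exp}
If $\theta\ne0$, then $(\mathrm D_{1/2})$ holds, and $\int_{K\le|k|\le2K}|\hat U_2|^2\ls K^{-5/2}\NN_*$ for all $K>0$.
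\end{prop}

\begin{prop}\label{prop:upper}
Under the assumptions of Theorem \ref{mr2}, $(\mathrm D_a)$ holds for every $a\in(0,1]$.
\end{prop}

\begin{prop}\label{prop:lower}
Under the assumptions of Theorem \ref{mr2}, for every $j$ we have $\NN\gtrsim(\log t)^j$ for all large $t$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{mr1} and \ref{mr2}]
In $\HH$ we have $j_0=\hat\jmath_0-Ab_0$, and $|\la u,Ab_0\ra|\ls\sqrt\NN$ by Lemma \ref{lem:u}. Apply \eqref{bgp} with $n=1$ and $\phi^1=\hat\jmath_0$. The pairing $\la I_\ba(U_\ba),\hat\jmath_0\ra$ is the integral of $\hat U_\ba$ against a trigonometric polynomial, which vanishes at $0$ by \eqref{nocurrent}. So it is zero if $|\ba|=1$, and $O(\int|k||\hat U_\ba|)$ otherwise. For $|\ba|\geq2$, the integral $\int|k|^2/w_\ba$ is finite unless $\ba$ consists of two or three waves. Therefore
\[
\kappa\ls\sqrt\NN+\int|k||\hat U_2|+\int|k||\hat U_3| .
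\]
Under $(\mathrm D_a)$, the Cauchy--Schwarz inequality with weight $t^{-1}+|k|^{3+a}$ gives $\kappa^2\ls t^{a/(3+a)}\NN_*$. If $\theta\ne0$, Proposition \ref{prop:exp} gives $\kappa^2\ls\NN_*$.

Apply these bounds at each time $s\in[1,t]$ with $\kappa=\overline\kappa(s)$, and take the supremum. We get $\NN_*\ls t^{a/(3+a)}$ and $\NN_*\ls1$ respectively. This proves Theorem \ref{mr1} (i) and (ii), and, by Proposition \ref{prop:upper}, the upper bound in Theorem \ref{mr2}. The lower bound is Proposition \ref{prop:lower} with $\kappa=\underline\kappa(t)$. Theorem \ref{mr1} (iii) and Corollary \ref{fpu} are proved in Appendix \ref{app:thermo}.
\end{proof}

\subsection{The hierarchy}\label{hier}
We say that a function $f$ of the frequencies has \emph{size} $\EE$ on a region $\RR$ if
\[
\int_\RR|f|^2\ls\EE\,\NN_* .
\]
Below, $\RR\subset\{|k|\ls K\}$ with $K\le1/2$, and $\Lambda=\log(1/K)$.

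We test \eqref{equation} with $g=I_\ba(G)$, where $\ba$ consists of $n\ge2$ wave or heat types. We use the conventions $G(x)=\int e^{-ik\cdot x}\hat G(k)dk$ and $U(y)=\int e^{iq\cdot y}\hat U(q)dq$. The factors of $g$ are called \emph{in-legs} and carry frequencies $k$. Those of $I_{\ba'}(U_{\ba'})$ are called \emph{out-legs} and carry frequencies $q$.

A \emph{diagram} $\pi$ consists of a neutral $\ba'$, with $|\ba'|\le5n$, and a partition of all the legs into blocks, each containing legs of both kinds. In each block, the in-frequencies and the out-frequencies have the same sum. The \emph{symbol} of a block is
\[
\sum e^{-ik\cdot x+iq\cdot y}\cum(\zeta_x,\dots,\zeta_y,\dots),
\]
where the sum is over the positions of its legs, with one position fixed. It is a trigonometric polynomial. Let $\Sigma_\pi(k,q)$ be the sum, over the in-legs, of the product of the block symbols with $\zeta$ replaced by $A\zeta$ on that in-leg. By \eqref{wick1} and \eqref{wick3},
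\[
\sum_{|\ba'|\le5n}\frac{\la I_{\ba'}(U_{\ba'}),Ag\ra}{|\ba'|!}=\int\hat G\sum_\pi\TT_\pi\,dk,\qquad\TT_\pi(k)=\frac1{|\ba'|!}\int\Sigma_\pi(k,q)\hat U_{\ba'}(q)\,dq .
\]
Diagrams which differ by a relabeling of the out-legs give equal terms, and we always add them up.

Let $m$ and $\nu$ be the numbers of in-legs and of out-legs, respectively, minus the number of blocks. The $q$-integral is then $\nu$-dimensional. An out-leg is \emph{free} if its block has another out-leg. Its frequency can then be taken as an integration variable. We write $|q_d|$ for the largest modulus of the frequency of a diffusive out-leg, or $0$ if there is none, and put $Q=K+|q|$.

\begin{lem}\label{lem:hier}
Define $\mathcal J$ by $\la j_0,g\ra=\int\hat G\mathcal J$. Then $\sum_\pi\TT_\pi-\mathcal J$ has size $K^4+t^{-1}$ if all in-legs are waves, and $K^2+t^{-1}$ in general. Moreover, $|\mathcal J(k)|\ls|k|$.
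\end{lem}

\begin{proof}
Let $G$ have finite support. By \eqref{wick3}, \eqref{motion} and summation by parts, $Ag$ is a sum of terms $I_\phi(G')$ with $\|G'\|\ls\|w_\ba^{1/2}\hat G\|$. So \eqref{bgp} applies to $Ag$, with error $O(\sqrt\NN\|w_\ba^{1/2}\hat G\|)$.

Next, let $f^i=(\Theta_0^i-1)\sum_xg_x$. This is a local function, $f^i=\frac12(1-\Theta^i_0)f^i$, and $Sg=f^1+f^2$ in $\HH$. The exchange $\Theta^i_0$ adds to each density a finitely supported sequence with zero sum. For the waves, this sequence also has zero first moment. Expand the Wick products in these increments by \eqref{wick2}, and sum by parts in one increment. This gives $E|f^i|^2\ls\|w^{1/2}_\ba\hat G\|^2$. Hence Lemma \ref{lem:u} implies
\[
\Big|\int\hat G\Big(\sum_\pi\TT_\pi-\mathcal J\Big)\Big|\ls\sqrt\NN\,\|(w_\ba+t^{-1})^{1/2}\hat G\|,
\]
and the first claim follows by duality. Finally, $\mathcal J$ is a trigonometric polynomial. It vanishes at $0$, because $j_0$ is odd in the velocities while $\sum\rho_x$ and $\sum h_x$ are even.
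\end{proof}

\begin{lem}\label{lem:symbol}
\begin{itemize}
\item[(a)] The term of $\Sigma_\pi$ in which $A$ acts on the in-leg $i$ is $O(k_i^2)$ for a wave. For a heat leg, it is $O(|k_i|)$ times the largest frequency in the block of $i$.
\item[(b)] $|\Sigma_\pi|\ls\sum_{\text{\rm wave out-legs}}q_i^2+Q|q_d|$. In particular, $|\Sigma_\pi|^2\ls w_{\ba'}(q)$.
\item[(c)] The symbol of a block consisting of one wave and one diffusive leg vanishes at frequency $0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{motion} and \eqref{nocurrent}. Part (c) follows from the choice of $\theta$ and parity in $v$.

For (b), use \eqref{wick4} in each block to move $A$ to the out-legs. Wave and heat out-legs are estimated as in (a). The terms $\mp iBv^\pm$ in \eqref{motion} cancel because $\ba'$ is neutral. What remains from a velocity leg is $O(|q_d|)$ times a product of symbols containing an odd number of velocity legs. By parity in $v$, this product vanishes at frequency $0$, so it is $O(Q)$.
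\end{proof}

Let $\mathrm{vol}(\pi)$ be the largest $m$-dimensional measure of the set of $k\in\RR$ with given block sums. Clearly $\mathrm{vol}(\pi)\ls K^m$.

\begin{lem}\label{lem:size}
$\TT_\pi$ has size $\mathrm{vol}(\pi)\sup_{k\in\RR}\int|\Sigma_\pi|^2/w_{\ba'}\,dq$, and
\begin{equation}\label{ratio}
\frac{|\Sigma_\pi|^2}{w_{\ba'}}\ls\frac{K^4}{Q^4+|q_d|^2}\ \text{ for wave in-legs},\qquad\frac{|\Sigma_\pi|^2}{w_{\ba'}}\ls\frac{K^2Q^2}{Q^4+|q_d|^2}\ \text{ in general}.
\end{equation}
Consequently:
\begin{itemize}
\item[(a)] For wave in-legs, the $q$-integral is $O(K^\nu)$ if $\nu\le3$, and $O(K^4\Lambda)$ if $\nu\ge4$. If a diffusive out-leg is free, the same holds with $\nu+1$ in place of $\nu$.
\item[(b)] In general, it is $O(1)$, $O(K)$ and $O(K^2\Lambda)$ for $\nu=0$, $\nu=1$ and $\nu\ge2$.
\end{itemize}
If $(\mathrm D_a)$ holds and all out-legs are waves, we may replace $w_{\ba'}$ by $|q|^{3+a}$, and the denominators in \eqref{ratio} by $Q^{3+a}$.
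\end{lem}

\begin{proof}
A diagram with a single out-leg has $q=0$, and vanishes by Lemma \ref{lem:symbol} (b). For the others, the first claim follows from the Cauchy--Schwarz inequality in $q$ and \eqref{apriori}.

If $|q|\ge K$ or $|q_d|\ge K^2$, then $w_{\ba'}\gtrsim Q^4+|q_d|^2$, and \eqref{ratio} follows from Lemma \ref{lem:symbol} (a). Otherwise its right-hand sides are of order one, and we use Lemma \ref{lem:symbol} (b). The version with $(\mathrm D_a)$ is proved in the same way. Parts (a) and (b) follow by integration. For a free diffusive leg, first use $\int(c^4+q^2)^{-1}dq\ls c^{-2}$.
\end{proof}

Let $\mathsf M=\chi^{-1}\sigma$, and let $\mathsf M_i$ be its action on the $i$-th index of $\hat U_n$. For $y\in\R^2$, we write $y\cdot\hat U_n$ for the contraction in the first index.

\begin{lem}\label{lem:leading}
In each of the following cases, suppose that the diagrams with $m+\nu\ge1$ have size $\EE\ge K^2+t^{-1}$ on $\RR$. This always holds with $\EE=K+t^{-1}$.
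\begin{itemize}
\item[(a)] For $n$ wave in-legs, $\sum_ik_i^2\mathsf M_i\hat U_n$ has size $\EE$.
\item[(b)] For one heat in-leg with $|k_1|\asymp K$ and $n-1$ waves, $k_1^2\,(\sigma\theta)\cdot\hat U_n$ has size $\EE$.
\end{itemize}
\end{lem}

\begin{proof}
The choice $\EE=K+t^{-1}$ is allowed by Lemma \ref{lem:size}. By Lemma \ref{lem:hier}, the sum of the diagrams with $m=\nu=0$ has size $\EE$. Those with a diffusive out-leg satisfy $|\Sigma_\pi|\ls K|q_d|$ by Lemma \ref{lem:symbol} (a) and (c), so they have size $K^2$.

For the others, put $\omega(k)=4\sin^2(k/2)$. The symbols of the two-leg blocks are
\begin{equation}\label{twoleg}
(\rho,\rho):\ \chi+\frac T{B^2}\omega(k),\qquad(A\rho,\rho):\ \frac TB\omega(k)\sigma,\qquad(Ah,\rho):\ \frac TBk^2\sigma\theta+O(|k|^3).
\end{equation}
For the last one, move $A$ to $\rho$ and use $\sum_x\Cov(h_x,F_0)=-T\theta$. The symbol of $(h,\rho)$ is $O(|k|)$. Terms $O(|k|^3)\hat U_n$ have size $K^2$ by \eqref{apriori}. Multiplying each remaining wave index by $\chi^{-1}$ gives the claims.
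\end{proof}

\section{Chains with thermal expansion}\label{expansion}

In this section, we combine the two equations of Lemma \ref{lem:leading}. We use them twice, the first result serving to improve the error in the second application.

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Frequencies bounded away from $0$ are controlled by \eqref{apriori}. Consider the region $|k|\asymp K$. By symmetry, we may assume $|k_1|=|k|$.

Let $y=\sigma\theta\ne0$, and contract Lemma \ref{lem:leading} (a) with $y$. The matrices $\mathsf M_i$, $i\ge2$, commute with this contraction, so their contributions are controlled by Lemma \ref{lem:leading} (b). Thus both $K^2y\cdot\hat U_n$ and $K^2(\mathsf M^{\top}y)\cdot\hat U_n$ have size $\EE$. The matrix $\mathsf M$ has zero trace and positive determinant, hence no real eigenvalue. So $y$ and $\mathsf M^\top y$ span $\R^2$, and
\begin{equation}\label{shell}
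\int_{|k|\asymp K}|\hat U_n|^2\ls K^{-4}\EE\,\NN_* .
\end{equation}
If $K\ge t^{-1}$, we take $\EE=K$ and obtain the bound $K^{-3}\NN_*$. For $K<t^{-1}$, this bound follows from \eqref{apriori}. Summation over dyadic $K$ proves $(\mathrm D_{1/2})$.

Now let $n=2$. The diagrams with $m+\nu\ge2$ have size $K^2\Lambda$. Those with $m=1$, $\nu=0$ have one out-leg and vanish. For $m=0$, $\nu=1$, there are three possibilities: all out-legs are waves, a diffusive out-leg is free, or a diffusive out-leg has frequency $\asymp K$. Lemma \ref{lem:size} gives the respective sizes
\[
\int\frac{K^2dq}{Q^{3/2}}\ls K^{3/2},\qquad\int\frac{K^2Q^2dq}{Q^4+q^2}\ls K^2,\qquad\int\frac{K^2Q^2dq}{Q^4+K^2}\ls K^{3/2}.
\]
So \eqref{shell} holds with $\EE=K^{3/2}$ if $K^{3/2}\ge t^{-1}$. For smaller $K$, the claimed bound again follows from \eqref{apriori}.
\end{proof}

\section{Symmetric chains at zero tension}\label{symmetric}

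This section works under the assumptions of Theorem \ref{mr2}, so that $\theta=0$ and $\chi-T\chi'\ne0$. Subsection \ref{select} records the consequences of the symmetry. In Subsection \ref{pairsec}, we simplify the equation for two short waves in a background of longer ones. This equation is used for both bounds, which are proved in the last two subsections.

\subsection{Selection rules}\label{select}
We use the wave types $\rho^\pm$. For signs $\bs=(s_1,\dots,s_n)$, let $U_\bs$ be the kernel of $\rho^{-s_1}\cdots\rho^{-s_n}$, and $U_{h\bs}$ that of $h\rho^{-s_1}\cdots\rho^{-s_n}$. In a symbol, $A\rho^s$ becomes $isB^{-1}\omega(k)F^s$. Lemma \ref{lem:leading} (a) is now a bound on $\Omega\hat U_\bs$, where
\[
\Omega=\sum_is_ik_i^2 .
\]

The rotation $(r,v)\mapsto(\sigma r,\sigma v)$ preserves $\mu$, $A$ and $h$. It multiplies the \emph{vector legs} $\rho^\pm,v^\pm$ by $\pm i$. Hence every block of a nonzero diagram has an even number of vector legs, and if there are exactly two, their signs are opposite. In particular, \emph{a block with an odd number of legs contains a heat leg.}

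Suppose that a two-leg block joins a wave in-leg to a diffusive out-leg, which must then be a velocity. Use Lemma \ref{lem:symbol} (a), (c) and $\Cov(F_x,v_y)=0$. We get $|\Sigma_\pi|\ls K^2|q_d|$ for wave in-legs, and $|\Sigma_\pi|\ls K|q_d|$ in general. Such diagrams have size $K^4$ and $K^2$ respectively, within the errors of Lemma \ref{lem:hier}. We discard them from now on.

At frequency zero, adding a heat leg to a block amounts to applying $T^2\partial_T$. Also, the mean of $F_0$ is linear in the tension. This gives the following symbols at frequency zero:
\begin{equation}\label{threeleg}
(h,\rho^s,\rho^{-s}):\ T^2\chi',\qquad(h,F^s,\rho^{-s}):\ T^2,\qquad(F,\rho,\rho,\rho):\ 0 .
\end{equation}

\subsection{A pair of short waves}\label{pairsec}
Take wave in-legs with signs $(+,-,\bs)$ and frequencies $(k,p-k,l)$, where $l\in\T^n$ and $p=-\sum l_i$. The first two legs are called the \emph{pair}. Let
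\[
\DD(P)=\{l:|l|\le P,\ |p|\ge P^{6/5}\},\qquad\RR=\{K/2\le|k|\le2K,\ l\in\DD(P)\},
\]
where $K\ge C_nP$ and $C_n$ is a large constant. We allow $n=0$, with $P=p=0$. Define
\[
\mathcal K(k,l)=\int\Big\{\hat U_{h+-\bs}(q,k-q,p-k,l)-\hat U_{h+-\bs}(q,k,p-k-q,l)\Big\}dq .
\]
Let $\mathcal S(l)=p\,\hat U_{h\bs}(p,l)$ if $n\ge1$, and $\mathcal S=1$ if $n=0$. Let $\mathcal Q$ be the sum of the diagrams in which one leg of the pair is joined to three wave out-legs and all other blocks have two legs.

\begin{lem}\label{lem:pair}
Assume $(\mathrm D_a)$. There are constants $c_0\neq0$, $c_1$ and $c_2\ne0$ such that
\begin{equation}\label{pair}
c_0\,\Omega\,\hat U_{+-\bs}(k,p-k,l)+c_1k^2\mathcal K+c_2k\,\mathcal S+\mathcal Q
\end{equation}
has size $\EE=PK+P^2/K+P^{1/5}K^3+K^{4-3a/2}+t^{-1}$ on $\RR$.
\end{lem}

\begin{proof}
We go through the terms of Lemma \ref{lem:hier}, using Lemma \ref{lem:size}. Note that $K^4\Lambda\ls\EE$.

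\emph{Case 1: both legs of the pair lie in two-leg blocks.} The two terms in which $A$ acts on the pair combine into a multiple of $\omega(k)-\omega(p-k)$. So $|\Sigma_\pi|\ls PK$, while $|q|\gtrsim K$. If $m+\nu\ge1$, the size is $(P/K)^2K$. If $m=\nu=0$, then \eqref{twoleg} gives $\Sigma_\pi=c_0\Omega+O(PK^3)$ with $c_0=iTB^{-1}\chi^{n+1}$. The remainder has size $P^2K^2$.

\emph{Case 2: the pair lies in two different blocks, not both with two legs.} Here $\mathrm{vol}(\pi)\ls P^m$. If $m\ge1$ and $m+\nu\ge2$, the size is $PK$. If $m=1$ and $\nu=0$, there is a heat out-leg with frequency $\asymp K$, and the size is $PK^2$.

Now let $m=0$, so that all diffusive out-legs are free. For $\nu\ge3$ the size is $K^4\Lambda$, because there is a heat leg when $\nu=3$. For $\nu=2$, the diagrams with only waves form $\mathcal Q$. By the selection rule and neutrality, every other diagram has two diffusive legs whose frequencies $q_1,q_2$ can be taken as the integration variables. Its size is
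\[
\int\frac{K^4\,dq_1dq_2}{K^4+q_1^2+q_2^2}\ls K^4\Lambda .
\]
For $\nu=1$, one leg of the pair is joined to a heat leg of frequency $q$ and to a vector leg, which is a wave by neutrality. By \eqref{twoleg} and \eqref{threeleg}, the symbol is
\[
\pm c_1k^2+O\big(PK+K^2(K+|q|)\big),\qquad c_1=iB^{-1}T^2\chi^n(\chi-T\chi'),
\]
where $\pm$ is the sign of that leg of the pair. The main terms give $c_1k^2\mathcal K$. Since $w_{\ba'}\gtrsim K^4+q^2$, the remainders have size $P^2+K^4$.

\emph{Case 3: the pair lies in one block.} Here $\mathrm{vol}(\pi)\ls KP^{m-1}$, so we may assume $m=1$.

Suppose first that this block has at least two out-legs. Then all diffusive out-legs are free. For $\nu\ge2$ the size is $K^4$, because there is a heat leg when $\nu=2$. For $\nu=1$, the two out-legs are both diffusive or both waves. Let $q_1$ be the frequency of one of them.
\begin{itemize}
\item If they are diffusive, then $|q_d|\asymp|p|+|q_1|$ and $|\Sigma_\pi|\ls\min(K^2,P^2+Q|q_d|)$. The size is $K(K^3+P^4/|p|)\ls K^4+KP$. For $n=0$, the term containing $P$ is absent.
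\item If they are waves, the last formula in \eqref{threeleg} and Lemma \ref{lem:symbol} (b) give $|\Sigma_\pi|\ls\min(K^2Q+P^2,|q|^2)$. By $(\mathrm D_a)$, the size is
\[
K\big((K^3+P^2)^{1-a/2}+K^{4-a}\big)\ls K^{4-3a/2}+KP .
\]
\end{itemize}

Suppose next that the block has one out-leg, which is then a heat leg of frequency $p$. For $n=0$ the diagram vanishes, so let $n\ge1$. In this block, move $A$ to the heat leg by \eqref{wick4}. By \eqref{jhat}, the symbol of $(\rho^+,\rho^-,\hat\jmath)$ is
\begin{equation}\label{source}
-2B^{-1}T^2\sin k+O(|p|+k^2).
\end{equation}
Indeed, the main term comes from $F_x\cdot\sigma F_{x+1}$. The second term of \eqref{jhat} contributes only through the velocity parts of both waves, each of which carries a factor $O(K)$. Therefore
\[
\Sigma_\pi=O(PK),\qquad\text{and}\qquad\Sigma_\pi=c_2pk+O(P^2+|p|K^2)\ \text{ if }\nu=0,
\]
with $c_2\ne0$. If $\nu\ge1$, then $\int dq/w_{\ba'}\ls|p|^{-3/2}$, and the size is $K^3P^2|p|^{-3/2}\le K^3P^{1/5}$. If $\nu=0$, we obtain $c_2k\mathcal S$ and a remainder of size $K(P^4/p^2+K^4)\ls\EE$.

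\emph{The term $\mathcal J$.} For $n\ge1$, it has size $K^3P$. For $n=0$, write $j_0=\hat\jmath_0-Ab_0$. The symbol of $(\rho^+,\rho^-,Ab)$ is $O(k^2)$ by \eqref{wick4}. So \eqref{source} gives $-\mathcal J=c_2k+O(k^2)$ with $c_2\neq0$, and the remainder has size $K^5$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
The next lemma bounds the effect of the waves on a heat leg of frequency $P$. A direct use of $(\mathrm D_a)$ would give size $P^{2-a}$. The dispersion of the waves halves the loss.

\begin{lem}\label{lem:average}
Assume $(\mathrm D_a)$. Let $n\ge1$, and let $P$ be small with $P^3\ge t^{-1}$. Suppose that $|\Sigma(k,l)|\ls P(P+|k|)$ and $|\partial_k\Sigma|\ls P$. Then
\[
\int\Sigma(k,l)\,\hat U_{+-\bs}(k,p-k,l)\,dk
\]
has size $P^{2-a/2}\log^2(1/P)$ on $\{|l|\le P,\ |p|\ge P/4\}$.
\end{lem}

\begin{proof}
Split the integral by a smooth dyadic partition of unity. It suffices to show that each of the $O(\log(1/P))$ pieces has size $P^{2-a/2}$. Note that $\Omega=2pk+O(P^2)$, with a remainder independent of $k$.

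\emph{The piece $|k|\ls P$.} Here $\Omega\hat U$ has size $P$ by Lemma \ref{lem:leading}, and $\hat U$ has size $P^{-3-a}$. Let $\eta=P^{2+a/2}$. By the Cauchy--Schwarz inequality,
\[
\Big(\int|\hat U|dk\Big)^2\ls\frac1{P\eta}\int(\Omega^2+\eta^2)|\hat U|^2dk .
\]
Since $|\Sigma|\ls P^2$, this piece has size $P^4/\eta=P^{2-a/2}$.

\emph{The pieces $|k|\asymp K\ge P^{1/2}$.} By $(\mathrm D_a)$, the size is $P^2K^2\cdot K\cdot K^{-3-a}\le P^{2-a/2}$.

\emph{The pieces $|k|\asymp K$ with $C_nP\le K\le P^{1/2}$.} Here $|\Omega|\asymp PK$. Let $\varphi$ be $\Sigma/\Omega$ times the cutoff function, so that $|\varphi|+K|\partial_k\varphi|\ls1$. We integrate \eqref{pair} against $\varphi\,dk$, which multiplies sizes by at most a constant times $K$.

In this range, $\EE\ls P^2/K+K^{3-a}$. The term $k\mathcal S$ has size $K^3$ by \eqref{apriori}, and $\mathcal Q$ has size $K^{3-a}$ by Lemma \ref{lem:size}. For any $\psi$, a change of variables gives
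\begin{equation}\label{emission}
\int\psi\,\mathcal K\,dk=\iint\big(\psi(k+q)-\psi(k)\big)\hat U_{h+-\bs}(q,k,p-k-q,l)\,dk\,dq .
\end{equation}
For $\psi=k^2\varphi$, we have $\iint q^{-2}|\psi(k+q)-\psi(k)|^2dk\,dq\ls K^4$. So \eqref{emission} has size $K^4$ by \eqref{apriori}. Altogether, the piece has size $P^2+K^{4-a}\ls P^{2-a/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
It suffices to show that $(\mathrm D_a)$ implies
\begin{equation}\label{improve}
K^3\int_{|k|\asymp K}|\hat U_\bs(k)|^2dk\ls K^{-a+a^2/4}\NN_* .
\end{equation}
Indeed, this gives $(\mathrm D_{a-a^2/5})$, and the iterates of $a\mapsto a-a^2/5$ starting at $1$ tend to $0$. By \eqref{apriori}, we may assume that $K$ is small and $K^3\ge t^{-1}$. By symmetry, we may assume $|k_1|=|k|$.

Let $P=K^{1-a/4}$. We use a heat in-leg of frequency $p$, and waves with signs $\bs$ and frequencies $(l_1,k_2,\dots,k_n)$, on the region
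\[
P/2\le l_1\le P,\qquad p=k_1-l_1,\qquad|k_1|=|k|\asymp K .
\]
By Lemma \ref{lem:hier} at scale $P$, the sum of all diagrams has size $P^2$. The diagrams with $m+\nu\ge2$ have size $P^2\Lambda$. If the heat in-leg lies in a two-leg block, then $|q_d|\gtrsim P$ and $|\Sigma_\pi|\ls P^2$, so the size is $P^2$.

In the remaining diagrams, the heat in-leg lies in a three-leg block, and all other blocks consist of two waves. There are four possibilities.
\begin{enumerate}
\item The block has two diffusive out-legs. Then $|q_d|\gtrsim P+|q|$, and the size is $P^2$.
\item It has two wave out-legs. By Lemma \ref{lem:average}, the size is $P^{2-a/2}\Lambda^2$.
\item It contains a wave in-leg $i\ge2$ and one wave out-leg. Then $\mathrm{vol}(\pi)\ls K$, and $(\mathrm D_a)$ gives size $KP^{1-a}$.
\item It contains the wave in-leg of frequency $l_1$ and one wave out-leg.
\end{enumerate}
The last diagram is a multiple of $\hat U_\bs(k)$. Moving $A$ to the out-legs and using \eqref{twoleg} and \eqref{threeleg}, we find that it equals
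\[
iB^{-1}T^2\chi^{n-2}\Big((\chi-T\chi')s_1k_1^2+T\chi'\,\Omega(k)+O(PK^2)\Big)\hat U_\bs(k).
\]
As functions of $k$, the terms $\Omega\hat U_\bs$ and $PK^2\hat U_\bs$ have sizes $K$ and $P^2$, by Lemma \ref{lem:leading} and \eqref{apriori}. The variable $l_1$ ranges over an interval of length $P/2$. Since $\chi-T\chi'\neq0$, we conclude that
\[
PK^4\int_{|k_1|=|k|\asymp K}|\hat U_\bs|^2\ls\big(PK+P^3+KP^{1-a}+P^{2-a/2}\Lambda^2\big)\NN_* .
\]
After division by $PK$, the bracket becomes
\[
1+K^{1-a/2}+K^{-a+a^2/4}+K^{-3a/4+a^2/8}\Lambda^2\ls K^{-a+a^2/4}.
\]
This proves \eqref{improve}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
The upper bound in Theorem \ref{mr2} is now established, so $\NN_*\ls t^\varepsilon$ for every $\varepsilon>0$. We use $(\mathrm D_a)$ with $a=1/100$. We first show that collisions of four waves are negligible.

\begin{lem}\label{lem:quartic}
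In the setting of Lemma \ref{lem:pair}, suppose that $P\le K^{10}$ and $t^{-1}\le K^{10}$. Then $\int_{|k|\asymp K}k^{-2}|\mathcal Q|\,dk$ has size $K^{1/100}$ on $\DD(P)$.
\end{lem}

\begin{proof}
Since $|\Sigma_\pi|\ls K^2$, it suffices to estimate $\int|\hat U_{n+4}(q_1,\dots,q_4,l)|\,dq$ over the three-dimensional set $\sum q_i=p$, $|q_4|\asymp K$, for each choice of signs. Let $R=K^{49/50}$. By $(\mathrm D_a)$, the part $|q|\ge R$ has size $KR^{-1-a}\le K^{1/100}$.

In the part $|q|\le R$, let $\mathcal G$ be the set on which
\[
|\Omega|\ge R^{7/3}\quad\text{and}\quad|q_i+q_{i'}|\ge R^{3/2}\ \text{ for all }i\ne i'.
\]
For fixed $l$, $\Omega$ is a polynomial of degree two on $\{\sum q_i=p\}$, with a fixed nonzero quadratic part. Hence the complement of $\mathcal G$ has measure $O(R^{2+7/6})$. It contributes size $R^{19/6}K^{-3-a}\le K^{1/100}$.

On $\mathcal G$, we apply Lemma \ref{lem:leading} (a) at scale $R$, with $(q,l)$ as in-frequencies. We claim that $\EE=R^2$ is allowed. For $m+\nu\ge2$, this follows from Lemma \ref{lem:size}. For $m=0$, $\nu=1$, it follows because there is a free heat leg. For $m=1$, $\nu=0$, two in-legs are joined to a heat leg. If one of them has frequency $l_i$, then $\mathrm{vol}(\pi)\ls P$. Otherwise $|q_d|\ge R^{3/2}$, and the size is $R\cdot R^4/R^3$. This proves the claim.

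Thus $\Omega\hat U_{n+4}$ has size $R^2$ on $\mathcal G$. The integral over $\mathcal G$ therefore has size $R^3R^{-14/3}R^2=R^{1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Define scales by
\[
P_0=0,\quad K_0=t^{-1/10},\qquad P_{j+1}=4K_j^{9/10},\quad K_{j+1}=P_{j+1}^{1/10}.
\]
Each $K_j$ is a constant times a negative power of $t$. Let $\bs_j=(+,-,\dots,+,-)$ have length $2j$. Put $\mathcal I_0=1$ and, for $j\ge1$,
\[
\mathcal I_j^2=\int_{\DD(P_j)}p^2|\hat U_{h\bs_j}(p,l)|^2dl .
\]
By \eqref{apriori}, $\mathcal I_j^2\ls\NN$. It therefore suffices to prove that, as $t\to\infty$,
\begin{equation}\label{recursion}
\mathcal I_j\log t\ls\mathcal I_{j+1}\sqrt{\log t}+o(1).
\end{equation}

Let $\psi$ be the odd continuous function which, for $k>0$, vanishes outside $[K_j,K_j^{19/20}]$, equals $1$ on $[2K_j,K_j^{19/20}/2]$, and is linear on the two remaining intervals. Take \eqref{pair} with $\bs=\bs_j$ and $P=P_j$, and integrate it against $k^{-2}\psi(k)dk$.

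On a dyadic piece $|k|\asymp K$ of the support, we have $P\le K^{10}$ and $t^{-1}\le K^{10}$, and the integration multiplies sizes by $O(K^{-3})$. The error $\EE$ is $O(K^{7/2})$, and $\Omega\hat U$ has size $P^2/K^2$. By Lemma \ref{lem:quartic}, these two terms and $\mathcal Q$ together contribute size $K^{1/100}$. Since $\NN_*\ls t^\varepsilon$, their sum over all pieces is $o(1)$ in $L^2(\DD(P_j))$.

The term $c_2k\mathcal S$ gives $c_2\mathcal S\int k^{-1}\psi\,dk$. Its norm is of order $\mathcal I_j\log t$.

The only remaining term is $c_1$ times \eqref{emission}. We estimate it by the Cauchy--Schwarz inequality with weight $q^2$, using
\[
\int|\psi(k+q)-\psi(k)|^2dk\ls\min\big(q^2/K_j,\ |q|,\ K_j^{19/20}\big).
\]
By \eqref{apriori}, the ranges $|q|\le K_j^{21/20}$ and $|q|\ge K_j^{9/10}$ have size $K_j^{1/20}$, and so contribute $o(1)$.

In the intermediate range, put $l'=(k,p-k-q,l)$, so that $-\sum l_i'=q$. Wherever the integrand is nonzero, $|l'|\le P_{j+1}$. For large $t$, we also have $|q|\ge K_j^{21/20}\ge P_{j+1}^{6/5}$. Thus $l'\in\DD(P_{j+1})$. Since $\int dq/|q|\ls\log t$ over this range, its contribution has norm $O(\mathcal I_{j+1}\sqrt{\log t})$. This proves \eqref{recursion}.
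\end{proof}

\section{Proof of Proposition \ref{prop:bg}}\label{bg}

Subsection \ref{tame} introduces a class of test functions. In Subsection \ref{fields}, we show that the derivative of $u$ is controlled along every local vector field which respects the conservation laws. The kernels are defined in Subsection \ref{kernels} as derivatives of $u$ in the remaining directions. The error is estimated in Subsection \ref{error}.

\subsection{Test functions}\label{tame}
Let $\mathcal V=\mathcal V^1\oplus\mathcal V^2$ be the space of finitely supported $\R^2$-valued sequences with zero sum, split into its two components. Let $(a_i)$ be an orthonormal basis of the elements supported in $[1,\ell_0]$, and put
\[
\mathsf K=\sum_i(a_i\cdot v)^2,\qquad Z=\frac1{\mathsf K}\sum_i(a_i\cdot v)\,a_i\cdot\partial_v .
\]
For the formal energy $H=\sum_x(|v_x|^2/2+V(r_x))$, we have $ZH=1$. Also, $Z\sum_xv_x=0$.

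The variable $\mathsf K/T$ is chi-square with $2\ell_0-2$ degrees of freedom. So $1/\mathsf K$ lies in any given Sobolev space $W^{k,p}(\mu)$, $p<\infty$, if $\ell_0$ is large. Each term below involves a number of products, derivatives and applications of Lemma \ref{lem:div} which is bounded in terms of $n_*$ alone. We fix $\ell_0$ so large that all Sobolev norms required by these operations are finite, and call the resulting functions \emph{regular}. A \emph{local operator} is a finite sum of differential operators with regular local coefficients, composed with finite products of exchanges. Adjoints are taken in $L^2(\mu)$.

A family $(f_x)_{x\in\Z^n}$ of uniformly regular functions is \emph{tame} if there is $R$ such that:
\begin{itemize}
\item $f_x$ depends only on the sites within distance $R$ of $\{0,x_1,\dots,x_n\}$;
\item if $|x_i|>R$, then $f_x$ is \emph{centered at} $x_i$, that is, its integral over the variables in $[x_i-R,x_i+R]$ vanishes.
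\end{itemize}
For given $x$, the function $f_x$ is orthogonal to all but boundedly many $f_{x'}$. Hence
\begin{equation}\label{bessel}
E\Big|\sum_xG(x)f_x\Big|^2\ls\sum_x|G(x)|^2 .
\end{equation}
If $f_x$ is also centered at $0$, the same bound holds in $\HH$.

Being centered at $x_i$ means being orthogonal to all functions which do not depend on a neighborhood of $x_i$. By duality, and after increasing $R$, tameness is therefore preserved by $A$, by $S$ and by local operators. If $\xi$ is a local vector field, the family $(\xi_y^*f_x)$ indexed by $(x,y)$ is also tame. This is because $\xi_y$ annihilates functions which do not depend on a neighborhood of $y$.

We call a family of numbers \emph{negligible} if the sum of their squared moduli is $O(\NN)$. For translation invariant families, the sum is taken modulo translations.

\subsection{Conservative vector fields}\label{fields}
Let $\mathsf Q^\alpha=\sum_x\zeta_x^\alpha$ and $\Pi=\sum_xx\rho_x$, as formal sums. A local vector field with regular coefficients is \emph{conservative} if it annihilates $\Pi$ and all $\mathsf Q^\alpha$. Equivalently, it annihilates $H$, $\sum v_x$, $\sum r_x$ and $\sum xr_x$. An element $u'\in\HH$ is \emph{slow} if $\la u',\xi^*f_x\ra$ is negligible for every conservative $\xi$ and every tame family.

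\begin{lem}\label{lem:slow}
The element $u$ is slow.
\end{lem}

\begin{proof}
Call a local operator $\mathcal P$ \emph{null} if $\la u,\mathcal P^*f_x\ra$ is negligible for all tame families. The null operators form a left ideal. By \eqref{dirichlet} and \eqref{bessel}, it contains $1-\Theta$ for every exchange $\Theta$. The identity $\Theta\mathcal P\Theta=\Theta\mathcal P+\Theta\mathcal P(\Theta-1)$ shows that it is stable under conjugation by exchanges.

We have $[L,\Theta]^*=L^*(1-\Theta)-(1-\Theta)L^*$. The second term gives a negligible family, since $L^*f_x$ is tame. By \eqref{equation}, the first gives $\la z-j_0,(1-\Theta)f_x\ra$, which is negligible by \eqref{bessel} in $\HH$. So $[L,\Theta]$ is null. The operator $[S,\Theta]$ lies in the left ideal generated by the operators $1-\Theta^i_x$. Hence $A-\Theta A\Theta$ is null.

Let $\partial_{q_x}=\partial_{r_{x-1}}-\partial_{r_x}$ and $\mathsf f_x=F_x-F_{x-1}$. For $a,b\in\mathcal V$, define
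\begin{align*}
\mathsf R(a,b)&=(a\cdot v)\,b\cdot\partial_v-(b\cdot v)\,a\cdot\partial_v,\\
\mathsf Y(a,b)&=(a\cdot v)\,b\cdot\partial_q+(b\cdot\mathsf f)\,a\cdot\partial_v .
\end{align*}
Let $b$ be the sequence $\delta_{x+1}-\delta_x$ in the component $i$, and $b'$ the same sequence in the other component. Then
\[
A-\Theta^i_xA\Theta_x^i=\mathsf Y(b,b)\pm B\,\mathsf R(b,b').
\]
Conjugation by the exchange of the other component changes only the sign of the last term. So both terms are null.

By conjugation and linearity, $\mathsf R(a,b)$ is null for $a\in\mathcal V^1$, $b\in\mathcal V^2$, and $\mathsf Y(a,b)$ is null when $a,b$ lie in the same component. Let $c$ be a unit vector. We have
\[
[\mathsf R(a,c),\mathsf R(c,b)]=\mathsf R(a,b)\ \ (c\perp a,b),\qquad[\mathsf R(a,c),\mathsf Y(c,b)]=\mathsf Y(a,b)\ \ (c\perp a).
\]
So both fields are null for all $a,b\in\mathcal V$. Therefore the following fields are null:
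\begin{align*}
\mathsf K^{-1}\sum_i(a_i\cdot v)\,\mathsf R(a_i,a)&=a\cdot\partial_v-(a\cdot v)Z,\\
\mathsf K^{-1}\sum_i(a_i\cdot v)\,\mathsf Y(a_i,b)&=b\cdot\partial_q+(b\cdot\mathsf f)Z .
\end{align*}
A conservative field has the form $a\cdot\partial_v+b\cdot\partial_q$, where $a,b$ are $\mathcal V$-valued functions with $a\cdot v=b\cdot\mathsf f$. It is thus a combination of these null fields with regular coefficients.
\end{proof}

\subsection{Construction of the kernels}\label{kernels}
Choose local vector fields $X^\alpha$ with $X^\alpha\mathsf Q^{\alpha'}=\delta_{\alpha\alpha'}$ and $X^\alpha\Pi=0$. To obtain them, take a constant field with the required values on $\sum r_x$, $\sum v_x$ and $\Pi$, and add a multiple of $Z$. The translates satisfy $X^\alpha_y\Pi^i=y\delta_{\alpha i}$, where $i=1,2$ are the wave types.

Evaluation on $\mathsf Q^{\alpha'}$ and $\Pi$ shows that the following fields are conservative:
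\begin{itemize}
\item[(C1)] $X^\alpha_{y+1}-X^\alpha_y$ for diffusive $\alpha$, and $X^\alpha_{y+1}-2X^\alpha_y+X^\alpha_{y-1}$ for every $\alpha$;
\item[(C2)] $[X^\alpha_y,X^{\alpha'}_{y'}]$, and $[X^\alpha_y,\xi]$ for conservative $\xi$;
\item[(C3)] $[A,X^\alpha_y]\mp iBX^\alpha_y$ for $\alpha=v^\pm$, and $[A,X^\alpha_y]$ for the other types.
\end{itemize}
By (C2), we can commute a conservative field to the left. Hence, for slow $u'$, conservative $\xi$ and tame $f$,
\begin{equation}\label{middle}
\la u',X^*_{y_1}\cdots X^*_{y_d}\,\xi^*f_x\ra\quad\text{is negligible as a family in }(x,y).
\end{equation}
Here and below, types are omitted when they play no role.

Let $f_x=X^{\alpha_1*}_{x_1}\cdots X_{x_n}^{\alpha_n*}1$ and $U^0_\ba(x)=\la u,f_x\ra$. By \eqref{bessel} in $\HH$, $\|U^0_\ba\|^2\ls\|u\|^2\le t\NN_*$. By (C1) and \eqref{middle}, $\int w_\ba|\hat U^0_\ba|^2\ls\NN$. By (C2), a change in the order of the factors changes $U^0_\ba$ by a negligible family.

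The function $Sf_x$ is a sum of boundedly many terms $(\Theta-1)f_x$. So $\la u,Af_x\ra$ is negligible by Lemma \ref{lem:u} and \eqref{bessel}. By (C3), it equals $iB(n_+-n_-)U^0_\ba(x)$ up to a negligible family, where $n_\pm$ counts the types $v^\pm$ in $\ba$. Hence $U^0_\ba$ is negligible unless $\ba$ is neutral.

Define $U_\ba$ as the symmetrization of $U_\ba^0$ for neutral $\ba$, and as $0$ otherwise. Then \eqref{apriori} holds, and $U_\ba-U_\ba^0$ is negligible. Fix $n$ with $5n\le n_*$, and set $\tilde u=\sum_{|\ba|\le5n}I_\ba(U_\ba)/|\ba|!$.

\begin{lem}\label{lem:diff}
The element $u'=u-\tilde u$ is slow, and $\la u',X^*_{y_1}\cdots X_{y_d}^*1\ra$ is negligible for $1\le d\le5n$.
\end{lem}

\begin{proof}
For $y=(y_1,\dots,y_d)$ with types $\ba$, let
\[
\Gamma^\ba_y=\sum_{0\le|\ba'|\le5n-d}\frac1{|\ba'|!}\sum_xU_{\ba\ba'}(y,x)\Big[\prod_i\zeta_{x_i}^{\alpha_i'}\Big].
\]
For $d\ge1$, this lies in $L^2(\mu)$ and has mean $U_\ba(y)$. For $d=0$, it is the formal sum $\Gamma$ of the translates of $\tilde u$, and $\la\tilde u,\xi^*f\ra=E[f\,\xi\Gamma]$. By \eqref{wick2}, any local vector field satisfies
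\[
\xi\Gamma^\ba_y=\sum_{y',\alpha'}(\xi\zeta_{y'}^{\alpha'})\,\Gamma^{\ba\alpha'}_{y,y'}.
\]
If $\xi$ is conservative, the sequence $\xi\zeta^{\alpha'}_{y'}$ has zero sum in $y'$, and also zero first moment when $\alpha'$ is a wave. Summation by parts and \eqref{apriori} give $E|\xi\Gamma|^2\ls\NN$. By \eqref{bessel}, $\tilde u$ is slow.

The sequence $X^\alpha_{y''}\zeta^{\alpha'}_{y'}-\delta_{\alpha\alpha'}\delta_{y''y'}$ has the same vanishing moments. Therefore $X^\alpha_{y''}\Gamma_y^\ba=\Gamma^{\ba\alpha}_{y,y''}+\epsilon_{y,y''}$, where the $L^2(\mu)$ norms of the errors $\epsilon_{y,y''}$ form a negligible family. In $\la\tilde u,X_{y_1}^*\cdots X_{y_d}^*1\ra$, move the fields to $\Gamma$ one at a time. Each error contributes a negligible family by \eqref{bessel}. The final main term is $E[\Gamma^\ba_y]=U_\ba(y)$.
\end{proof}

\subsection{Estimate of the error}\label{error}
Let $f_x=[\phi^1_{x_1}\cdots\phi_{x_n}^n]$, which is centered at every $x_i$. To prove \eqref{bgp}, we must show that $\la u',f_x\ra$ is negligible.

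Let $f$ be a regular function of the sites near $x_1,\dots,x_n$. Integrate out these sites one at a time, and apply Lemma \ref{lem:div} to each difference. This writes $f-E[f]$ as a sum of boundedly many terms $\partial^*f'$, where $\partial$ is a coordinate derivative at a site $y$ near some $x_i$, and $f'$ is regular. If $f$ is centered at a point far from $y$, so is $f'$. Moreover,
\[
\partial=\sum_\alpha(\partial\mathsf Q^\alpha)X^\alpha_y+\sum_{i=1,2}(\partial\Pi^i-y\,\partial\mathsf Q^i)(X^i_{y+1}-X^i_y)+\xi_y
\]
with $\xi_y$ conservative. Thus $f-E[f]$ is a sum of terms $X_y^*f''$ and $\xi^*_yf''$.

Start from $f_x$ and repeat this step $5n+1$ times, each time on the functions $f''$ in the terms of the first kind. We obtain finitely many families, of three forms:
\begin{enumerate}
\item $E[f_x']\,X_{y_1}^*\cdots X^*_{y_d}1$ with $1\le d\le5n$;
\item $X_{y_1}^*\cdots X^*_{y_d}\,\xi^*_{y_{d+1}}f_x'$;
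\item $X_{y_1}^*\cdots X^*_{y_{5n+1}}f'_x$.
\end{enumerate}
In each family, every $y_e$ is one of the $x_i$ plus a constant. The function $f_x'$ is centered at each $x_i$ which is not within a bounded distance of some $y_e$.

In (1), the bounded coefficient $E[f'_x]$ vanishes unless every $x_i$ is near some $y_e$. So each $y$ arises from boundedly many $x$, and the pairing with $u'$ is negligible by Lemma \ref{lem:diff}. In (2), we translate $y_{d+1}$ to the origin and use \eqref{middle}.

In (3), six of the $y_e$ are attached to the same $x_i$. Keep one of them in place, and replace the other five by free variables $y\in\Z^5$. Denote the pairing with $u'$ by $\Phi_x(y)$. The retained field keeps the test function centered at $x_i$. So $\Phi_x\in\ell^2(\Z^5)$ by \eqref{bessel}. By (C1) and the commutation used for \eqref{middle}, the second differences of $\Phi_x(y)$ in each of the five variables are negligible in $(x,y)$. Since $\int_{\T^5}|k|^{-4}dk<\infty$, Fourier inversion gives
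\[
\sum_x\sup_y|\Phi_x(y)|^2\ls\sum_x\sum_{e=1}^5\sum_y|\Delta_{y_e}\Phi_x(y)|^2\ls\NN .
\]
In particular, the values at the original positions form a negligible family. This completes the proof of Proposition \ref{prop:bg}.\qed

\appendix

\section{Wick polynomials}\label{app:wick}

For random variables $Y_1,\dots,Y_n$ with finite moments, the Wick product $[Y_1\cdots Y_n]$ is the coefficient of $s_1\cdots s_n$ in the formal series $e^{\sum s_iY_i}/E[e^{\sum s_iY_i}]$. We use the following standard properties; see \cite{LM}. First,
\begin{equation}\label{wick1}
E\big[[Y_1\cdots Y_n][Y_1'\cdots Y'_{n'}]\big]=\sum_\pi\prod_{\text{blocks}}\cum(\text{block}),
\end{equation}
where $\pi$ runs over the partitions in which each block meets both groups of variables. In particular, $E[Y'[Y_1\cdots Y_n]]=\cum(Y',Y_1,\dots,Y_n)$. Second, the Wick product is a polynomial of degree one in each variable, and
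\begin{equation}\label{wick2}
\partial_{Y_i}[Y_1\cdots Y_n]=\Big[\prod_{i'\ne i}Y_{i'}\Big].
\end{equation}
Since $A$ is a derivation which preserves $\mu$, the generating series gives
\begin{gather}
A[Y_1\cdots Y_n]=\sum_i[Y_1\cdots(AY_i)\cdots Y_n],\label{wick3}\\
\sum_i\cum(Y_1,\dots,AY_i,\dots,Y_n)=0.\label{wick4}
\end{gather}

A cumulant of local functions vanishes unless their positions are at bounded distance from each other. Hence $[\phi^1_{x_1}\cdots\phi^n_{x_n}]$ is centered at every $x_i$, and its product with a fixed regular local function is tame. By \eqref{bessel}, this gives the bounds on Wick polynomials in $\HH$ and $L^2(\mu)$ used above.

\section{Divergence equation}

\begin{lem}\label{lem:div}
Let $\partial_1,\dots,\partial_4$ be the coordinate derivatives at one site, and let $E_0$ denote integration over that site. There are linear operators $\mathcal W_i$, acting only on the variables of that site, such that $f-E_0f=\sum_i\partial_i^*\mathcal W_if$. For all $k$ and $p<\infty$, they are bounded from $W^{k+1,p'}(\mu)$ to $W^{k,p}(\mu)$ for some $p'<\infty$.
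\end{lem}

\begin{proof}
The one-site measure is proportional to $e^{-\Psi_1-\Psi_2}$, with $\Psi_1$ uniformly convex and $\Psi_2=V_2/T$ bounded. Let $Y_s$ be the flow of $dY=-\nabla\Psi_1(Y)ds+\sqrt2\,dW$, and let $\mathsf P_s$ be its semigroup. By convexity, $|\nabla Y_s|\le e^{-cs}$.

Each higher derivative of $Y_s$ solves the same contracting linear equation. Its source is a sum of derivatives of $\Psi_1$ at $Y_s$, multiplied by at least two lower derivatives of $Y_s$. Start the flow from the stationary law, proportional to $e^{-\Psi_1}$. Induction and H\"older's inequality show that every $L^p$ norm of every derivative of $Y_s$ is $O(e^{-cs})$.

Thus $\mathcal W'g=\int_0^\infty\nabla\mathsf P_sg\,ds$ satisfies the stated bounds, and it solves the equation for the measure $e^{-\Psi_1}$. Take $\mathcal Wf=e^{\Psi_2}\mathcal W'\big(e^{-\Psi_2}(f-E_0f)\big)$. Derivatives at other sites commute with $\mathcal W$.
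\end{proof}

\section{Thermal expansion}\label{app:thermo}

\begin{proof}[Proof of Theorem \ref{mr1} (iii)]
The function $\bar r$ is real analytic on $(0,\infty)\times\R^2$. It therefore suffices to show that $V$ is quadratic if $\partial_T\bar r$ vanishes identically.

In that case, $\bar r=\nabla g(\tau)$ for a function $g$ with $g(0)=0$. At tension zero, $\log E[e^{y\cdot r_0}]=g(Ty)/T$. So the cumulants of $r_0$ of order $n$ are $T^{n-1}\nabla^ng(0)$. On the other hand, $r\cdot\nabla V_1(r)\ge c|r|^2-C$ and $V_2$ is bounded. Integration by parts then gives $E|r_0|^n=O(T^{n/2})$ as $T\to\infty$. Hence all cumulants of order $n\ge3$ vanish. So $r_0$ is Gaussian and $V$ is quadratic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fpu}]
At $\tau=0$, the variable $y=r_0/\sqrt T$ has density proportional to $\exp(-|y|^2/2-\lambda T|y|^4/4)$. Thus
\[
\frac d{dT}\frac{\chi(T)}T=-\frac\lambda8\Cov(|y|^2,|y|^4)<0,
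\]
and Theorem \ref{mr2} applies. Moreover, $\partial_T\bar r(T,\tau)=\tau\frac d{dT}\frac{\chi(T)}T+O(|\tau|^3)$. So Theorem \ref{mr1} (ii) applies for small $\tau\ne0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBO} G. Basile, C. Bernardin and S. Olla, Thermal conductivity for a momentum conservative model, Comm. Math. Phys. 287 (2009).
\bibitem{BG} C. Bernardin and P. Gon\c calves, Anomalous fluctuations for a perturbed Hamiltonian system with exponential interactions, Comm. Math. Phys. 325 (2014).
\bibitem{C} G. Cane, Superdiffusion transition for a phonon Boltzmann equation, arXiv:2201.03373.
\bibitem{FFL} J. Fritz, T. Funaki and J. L. Lebowitz, Stationary states of random Hamiltonian systems, Probab. Theory Related Fields 99 (1994).
\bibitem{GPS} A. G\l\'odkowski, F. Pe\~na-Ben\'itez and P. Sur\'owka, Hydrodynamics of dipole-conserving fluids, arXiv:2212.06848.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988).
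\bibitem{GJ} P. Gon\c calves and M. Jara, Nonlinear fluctuations of weakly asymmetric interacting particle systems, Arch. Ration. Mech. Anal. 212 (2014).
\bibitem{HO} K. Hayashi and S. Olla, Nonlinear fluctuations for a chain of weakly anharmonic oscillators with stochastic perturbation, arXiv:2510.12922.
\bibitem{KO} T. Komorowski and S. Olla, Diffusive propagation of energy in a non-acoustic chain, Arch. Ration. Mech. Anal. 223 (2017).
\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Superdiffusivity of asymmetric exclusion process in dimensions one and two, Comm. Math. Phys. 244 (2004).
\bibitem{LNG} G. R. Lee-Dadswell, B. G. Nickel and C. G. Gray, Thermal conductivity and bulk viscosity in quartic oscillator chains, Phys. Rev. E 72 (2005), 031202.
\bibitem{Beam} Logarithmic divergent thermal conductivity in a one-dimensional nonacoustic nonlinear beam, preprint, arXiv:2612.19793.
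\bibitem{LM} J. Lukkarinen and M. Marcozzi, Wick polynomials and time-evolution of cumulants, J. Math. Phys. 57 (2016); arXiv:1503.05851.
\bibitem{SS} K. Saito and M. Sasada, Thermal conductivity for coupled charged harmonic oscillators with noise in a magnetic field, Comm. Math. Phys. 361 (2018); arXiv:1706.09668.
\bibitem{SSS} K. Saito, M. Sasada and H. Suda, $5/6$-superdiffusion of energy for coupled charged harmonic oscillators in a magnetic field, Comm. Math. Phys. 372 (2019); arXiv:1808.01040.
\bibitem{Sp} H. Spohn, Nonlinear fluctuating hydrodynamics for anharmonic chains, J. Stat. Phys. 154 (2014).
\bibitem{TSS} S. Tamaki, M. Sasada and K. Saito, Heat transport via low-dimensional systems with broken time-reversal symmetry, Phys. Rev. Lett. 119 (2017); arXiv:1706.02520.
\bibitem{Y} H.-T. Yau, $(\log t)^{2/3}$ law of the two dimensional asymmetric simple exclusion process, Ann. of Math. 159 (2004).
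\end{thebibliography}

\end{document}
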